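\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\title{Online Reachability Preservers Below $n^{6/5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online reachability preserver problem, we hold an $n$-node directed graph, $p$ demand pairs arrive in sequence, and each pair must be connected on arrival by permanently adding edges to a subgraph $H$. Bodwin and Le [SODA '25] gave a greedy algorithm with $|E(H)| \le O(n^{0.72}p^{0.56}+n^{0.6}p^{0.7}+n)$, which is about $n^{1.3}$ at $p=n$. We show that the same algorithm does much better:
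\begin{itemize}
\item For $p \le n$ it uses $O(n^{6/5-\eta})$ edges, where $\eta>0$ is an absolute constant. The best known lower bound at $p=n$ is $\Omega(n^{7/6})$.
\item More generally, for $p\le n^\alpha$ with fixed $1/2<\alpha<2$, it uses $O(n^{e(\alpha)-\eta})$ edges, where $\eta=\eta(\alpha)>0$ and
\[ e(\alpha)=\tfrac25\left(2+2\alpha-\sqrt{3\alpha-\alpha^2-1}\right). \]
\end{itemize}
For every such $\alpha$, this is also a polynomial improvement on the published \emph{offline} bounds. The algorithm is deterministic, runs in polynomial time, and is not told $p$. The proof shows that a path system of size about $n^{e(\alpha)}$ would have to split into cells of a prescribed size at many scales, and then that these cells are too small for what they must contain.
\end{abstract}

\section{Introduction}

This paper is about the number of edges needed to keep a given set of node pairs connected in a directed graph.

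\begin{definition}[Reachability Preservers]
Let $G=(V,E)$ be a directed graph and let $P\subseteq V\times V$ be a set of demand pairs. A subgraph $H\subseteq G$ is a \emph{reachability preserver} if every pair in $P$ that is joined by a directed path in $G$ is also joined by one in $H$.
\end{definition}

The extremal question asks how large $H$ must be in terms of $n=|V|$ and $p=|P|$. In the \textbf{offline} model, $P$ is known in advance. Abboud and Bodwin \cite{AB18} proved an upper bound of $O((np)^{2/3}+n)$, and Bodwin, Hoppenworth, and Trabelsi \cite{BHT23} improved it by studying path systems with forbidden \emph{bridges}. The best lower bound \cite{AB18}, which builds on Coppersmith and Elkin \cite{CE06}, is $\Omega(n^{2/(D+1)}p^{(D-1)/D})$ for every integer $D\ge1$.

In the \textbf{online} model, $G$ is known but the pairs are revealed one by one, possibly by an adaptive adversary. Each must be served before the next is seen, and no edge can be removed. This model comes from online Steiner network design \cite{GLQ21}. The closest previous work is by Bodwin and Le, who also obtained the best published offline bound.

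\begin{theorem}[\cite{BL25}]\label{thm:bl}
There is a deterministic online algorithm that builds a preserver with $O(n^{0.72}p^{0.56}+n^{0.6}p^{0.7}+n)$ edges. Offline, $O(n^{3/4}p^{1/2}+n^{2-\sqrt2+o(1)}p^{1/\sqrt2}+n)$ edges suffice.
\end{theorem}

The range of interest is $\sqrt n<p<n^2$, since $O(n)$ edges suffice below it. We give a new analysis of their online algorithm throughout this range.

\begin{theorem}[Online Pairwise Reachability Preservers]\label{thm:main}
There is a deterministic polynomial-time online algorithm with the following property. For every $\alpha\in(1/2,2)$ there is $\eta>0$ such that, on any $n$-node directed graph and any sequence of $p\le n^\alpha$ demand pairs, it builds a preserver of size
\[ |E(H)|\le O\left(n^{e(\alpha)-\eta}\right),\qquad e(\alpha):=\tfrac25\left(2+2\alpha-\sqrt{3\alpha-\alpha^2-1}\right). \]
In particular, $|E(H)|\le O(n^{6/5-\eta})$ for $p\le n$.
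\end{theorem}

The function $e$ is convex, with $e(1/2)=1$, $e(1)=6/5$ and $e(2)=2$. Comparing with its two chords shows that Theorem \ref{thm:main} improves polynomially on both parts of Theorem \ref{thm:bl} for every $\alpha\in(1/2,2)$. Table \ref{tbl} gives some values.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\textbf{Citation} & \textbf{Online} & $p=n^{2/3}$ & $p=n$ & $p=n^{3/2}$\\ \hline
\cite{CE06} (implicit) & \checkmark & 1.167 & 1.500 & 1.750\\
\cite{AB18} & & 1.111 & 1.333 & 1.667\\
\cite{BHT23} & & 1.083 & 1.313 & 1.656\\
\cite{BL25} & & 1.083 & 1.293 & 1.646\\
\cite{BL25} & \checkmark & 1.090 & 1.299 & 1.650\\
this paper & \checkmark & $<1.036$ & $<1.200$ & $<1.553$\\ \hline\hline
lower bound \cite{AB18} & \checkmark & 1.000 & 1.167 & 1.536
\end{tabular}
\caption{\label{tbl}The exponent of $n$ in bounds on $|E(H)|$, rounded.}
\end{table}

We do not determine the optimal exponent. The natural guess is that the lower bound is tight, giving $n^{7/6+o(1)}$ at $p=n$, and we can neither prove nor refute this. The saving $\eta$ is effective but very small, and we have not computed it. Its significance is that $e(\alpha)$ is the exponent at which our main counting inequality (Lemma \ref{lem:thin}) becomes tight. Going below it takes a second argument, which uses many scales at once.

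\subsection{Other Models}

Theorem \ref{thm:main} holds in the offline model, since the pairs can be fed to the algorithm in any order. It also transfers to the \emph{non-adaptive} model with known $p$, by the following reduction \cite[Section 4]{BL25}. Suppose a deterministic online path selection rule always uses at most $f(n,p)$ edges. Then, given $G$ and $p$, one can fix a path for every reachable pair in advance so that any $p$ of these paths have at most $2f(n,p)$ edges in their union.

\subsection{Organization}
\begin{itemize}
\item Section \ref{sec:prelim} collects preliminaries.
\item Section \ref{sec:online} recalls the algorithm, reduces Theorem \ref{thm:main} to a statement about path systems (Theorem \ref{thm:systems}), and outlines its proof.
\item Section \ref{sec:proof} proves Theorem \ref{thm:systems}.
\end{itemize}

\section{Technical Preliminaries}\label{sec:prelim}

\subsection{The DAG Reduction}

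We may assume that $G$ is a DAG, by a folklore reduction (see \cite{BL25}). Add to $H$ a spanning in-tree and out-tree of each strongly connected component, which costs fewer than $2n$ edges. Then contract the components and represent each edge of the contracted graph by one edge of $G$. We ignore demand pairs that are not connected in $G$.

\subsection{Path System Definitions}

We follow the terminology of \cite{BHT23,BL25}. An \emph{ordered path system} $Z=(V,\Pi)$ consists of a finite node set $V$ and a totally ordered family $\Pi$ of sequences of distinct nodes, called \emph{paths}. The \emph{length} $|\pi|$ of a path is its number of nodes, and the \emph{degree} of a node is the number of paths containing it. An \emph{incidence} is a pair $(y,\pi)$ with $y\in\pi$, and the \emph{size} $\|Z\|$ is the number of incidences. A \emph{subsystem} is obtained by deleting incidences. We always discard empty paths and nodes of degree zero.

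\begin{definition}[Half-Bridge-Freeness]
$Z$ is \emph{half-bridge-free} if there is a partial order $\preceq$ on $V$, increasing along every path, with the following property.
\begin{itemize}
\item[(HB)] If $\sigma$ comes before $\pi$ in $\Pi$, and $y\in\pi\cap\sigma$, $x\in\pi$, $u\in\sigma$ satisfy $x\prec y$ and $u\prec y$, then $x\not\preceq u$.
\end{itemize}
\end{definition}

This restates the condition of \cite{BL25} that no bridge has its last arc before its river. It is preserved by taking subsystems and by cutting paths into consecutive pieces. Taking $u=x$ shows that two paths share at most one node. A set $U\subseteq V$ is an \emph{up-set} if $x\in U$ and $x\preceq y$ imply $y\in U$. We will use the up-sets
\[ R(a):=\{y: a\preceq y\},\qquad U_b:=\{x: x\not\preceq b\}. \]

\begin{lemma}[Cleaning Lemma, cf.\ \cite{BHT23}]\label{lem:clean}
A nonempty system with average degree at least $d$ and average length at least $\ell$ has a nonempty subsystem with all degrees at least $d/2$ and all lengths at least $\ell/2$.
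\end{lemma}
\begin{proof}
Repeatedly delete a node of degree below $d/2$ or a path of length below $\ell/2$. This removes fewer than $|V|d/2+|\Pi|\ell/2\le\|Z\|$ incidences.
\end{proof}

\section{Online Reachability Preservers}\label{sec:online}

\subsection{The Path Growth Algorithm}

We use the \texttt{backwards-growth} algorithm of \cite{BL25}. To serve a pair $(s,t)$, it grows a path backwards from $t$. While the first node $y$ of the path is not $s$, it prepends an edge $(u,y)$ such that $u$ is reachable from $s$ in $G$, choosing an edge already in $H$ whenever one qualifies. The finished path is added to $H$.

For each demand pair, list the heads of the edges that it newly adds to $H$, in their order along its path. Ordered by arrival time, these lists form a system $Z$ with at most $n$ nodes, at most $p$ paths, and $\|Z\|=|E(H)|$.

\begin{lemma}[\cite{BL25}]\label{lem:z}
$Z$ is half-bridge-free, with $\preceq$ given by reachability in $G$.
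\end{lemma}
\begin{proof}
Take $\sigma,\pi,x,u,y$ as in (HB), and suppose $x\preceq u$. Let $(y',y)$ be the edge added for $\sigma$, and let $s$ be the source of the demand pair of $\pi$. Then $s\preceq x\preceq u\preceq y'$. So $(y',y)$ was in $H$ and qualified when this pair was served, and no new edge into $y$ was added. This contradicts $y\in\pi$.
\end{proof}

\subsection{Online Pairwise Reachability Preservers}

Our main technical result is the following. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:systems}
For every $B\ge1$ there are $\zeta,c>0$ such that the following holds. Let $d,\ell\ge16$ satisfy $1/B\le\log d/\log\ell\le B$. If a nonempty half-bridge-free system has at most $n$ nodes, all degrees at least $d$, and all lengths at least $\ell$, then
\[ n\ge c\,d\ell^2\exp\left((2+\zeta)\sqrt{\log d\,\log\ell}\right). \]
\end{theorem}

For comparison, the lower bound of \cite{AB18} with $D=m+1$ corresponds to $n\approx d\ell^2\cdot\ell^md^{2/m}$. At $d=\ell^{m^2/2}$ this has the form above, with $2\sqrt2$ in place of $2+\zeta$.

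\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the function
\[ \phi(x):=(x-1)+2(x-\alpha)+2\sqrt{(x-1)(x-\alpha)},\qquad x\ge\max\{1,\alpha\}. \]
It is increasing, and it starts below $1$ because $1/2<\alpha<2$. Solving a quadratic shows that it reaches $1$ at $x=e(\alpha)$.

Let $x=e(\alpha)-\eta$, where $\eta\le(e(\alpha)-\max\{1,\alpha\})/2$, and suppose $\|Z\|\ge2n^x$. By Lemma \ref{lem:clean}, $Z$ has a subsystem with degrees at least $n^{x-1}$ and lengths at least $n^{x-\alpha}$. Theorem \ref{thm:systems} applies with $B$ depending only on $\alpha$, and gives
\[ \phi(x)+\zeta\sqrt{(x-1)(x-\alpha)}\le1+O(1/\log n). \]
At $\eta=0$ the left side exceeds $1$. By continuity, the inequality fails for some fixed $\eta>0$ and all large $n$.
\end{proof}

\subsection{Proof Overview}

This subsection is informal.

\paragraph{Recap of \cite{BHT23,BL25}.} These papers sample a base path, form a subsystem from the nodes close to it, and apply an earlier bound to that subsystem. They use only bridges with at most four paths. We also compare a system with its subsystems, but we use bridges of logarithmic size.

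\paragraph{Reaching the exponent $e(\alpha)$.} An extremal counterexample is \emph{stable}. This means that, for some real $m>0$, a subsystem that keeps a $\lambda$ fraction of the path length and a $\rho$ fraction of the degree must use about a $\lambda^{m+2}\rho^{1+1/m}$ fraction of the nodes. In a stable system, a random walk that moves backwards through a $\delta$ fraction of a path length spreads over a $\delta^{m+2}$ fraction of the nodes.

The nodes from which this walk tends to leave an up-set form its \emph{boundary}. Boundaries are inherited by smaller up-sets, and this gives a self-improving inequality: a typical boundary can contain only a $\delta^{m+1}$ fraction of the paths. Property (HB) produces boundaries that contain this many. So the inequality is tight, and this tightness corresponds to the exponent $e(\alpha)$.

\paragraph{Going below it.} We prove tightness up to constant factors. As a result, at each scale $w$ much of the system splits into \emph{cells} that each hold $O(w^{m+2})$ of the nodes. Now follow a path backwards from a node $y$. The part of the cell of $y$ that is reachable from the current node can only grow. We show that it grows by a constant fraction of the cell each time the distance from $y$ is multiplied by a constant. This can happen only boundedly often, but there are about $\log(1/w)$ such scales.

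\paragraph{Related techniques.} Passing to an extremal substructure to gain expansion is standard (see, e.g., \cite{KS96}), as is the ball growing in Lemma \ref{lem:past} (see \cite{LR99}). The cells play the role of cuttings in incidence geometry \cite{CEGSW90}. Gowers and Long \cite{GL21} obtained a small power saving of a similar flavor in another ordered extremal problem.

\section{The Size of Half-Bridge-Free Systems}\label{sec:proof}

All systems in this section are nonempty and half-bridge-free.

\subsection{Setup and Initial Bound}

We start from the analogue of the $(np)^{2/3}$ bound, which also appears in \cite{BL25}.

\begin{lemma}[Initial Bound]\label{lem:initial}
If all degrees are at least $d\ge16$ and all lengths are at least $\ell\ge16$, then $|V|\ge d\ell^2/50$.
\end{lemma}
\begin{proof}
Count tuples $(x,\pi,y,\sigma)$ in which $x\prec y$ lie on $\pi$, and $\sigma$ is a path through $y$ that comes before $\pi$. By (HB), $y$ is the first node of $\sigma$ in $R(x)$. So $(x,\sigma)$ determines $y$ and then $\pi$, and there are at most $|V||\Pi|\le|V|\|Z\|/\ell$ tuples.

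On the other hand, all but $|\Pi|\lceil\ell/4\rceil+|V|\lceil d/4\rceil\le\frac58\|Z\|$ incidences $(y,\pi)$ allow at least $\ell/4$ choices of $x$ and $d/4$ choices of $\sigma$. Hence $|V|\ge\frac{3}{128}d\ell^2$.
\end{proof}

Fix $B\ge1$. For a real parameter $m\in[1/(4B),4B]$, write
\[ v(\lambda,\rho):=\lambda^{m+2}\rho^{1+1/m}. \]

\begin{definition}[Stability]
Let $Z$ have all degrees at least $d$ and all lengths at least $\ell$. Put $N:=\|Z\|/d$ and $k_*:=\lfloor\log_2|V|\rfloor+2$. We call $Z$ \emph{$(c_0,\xi)$-stable with parameters $(d,\ell)$} if $\min\{d,\ell\}\ge k_*^4/\xi$ and the following holds for all $\lambda,\rho\in[\xi,1]$ and all integers $1\le k\le k_*$. Every nonempty subsystem with all lengths at least $\lambda\ell/k^4$ and all degrees at least $\rho d/k^4$ has at least $c_02^{-k}v(\lambda,\rho)N$ nodes.
\end{definition}

\begin{proposition}\label{prop:nostable}
For all $B\ge1$ and $c_0>0$ there is $\xi\in(0,1)$ such that no system is $(c_0,\xi)$-stable, for any $m\in[1/(4B),4B]$.
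\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:systems} from Proposition \ref{prop:nostable}]
Let $K_0:=2^{16B+7}$ and $c_0:=(2K_0)^{-1}\min_{k\ge1}2^kk^{-48B}$. Take $\xi$ from the proposition, and choose $0<\zeta\le1/(12B)$ with $\xi^{12B\zeta}\ge1/2$.

Write $s=\log\ell$ and $r=\log d$. For $\tau\in[1/B,B]$ define
\[ g(s,r):=\frac{4sr}{\tau s+r/\tau},\qquad \Phi(s,r):=(1+\zeta)g(s,r)-\frac{\zeta(s+r)}{2B}. \]
With $\omega=(r/\tau)/(\tau s+r/\tau)$, the partial derivatives of $g$ are $g_s=4\tau\omega^2$ and $g_r=4(1-\omega)^2/\tau$. Thus $g_s,g_r\le4B$ and $g_sg_r\le1$. Also $g\le4B\min\{s,r\}$.

Call $(n,d,\ell)$ \emph{feasible} if $n$ is an integer, $d,\ell\ge16$, and some system has at most $n$ nodes, degrees at least $d$, and lengths at least $\ell$. We claim that
\[ \Psi(n,d,\ell):=\log n-r-2s-\Phi(s,r) \]
is bounded below on feasible triples, uniformly in $\tau$. This proves the theorem, because the choice $\tau=\sqrt{r/s}$ gives $g=2\sqrt{sr}$ and $\Phi\ge(2+\zeta)\sqrt{sr}$.

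Suppose that $\Psi(n_0,d_0,\ell_0)\le-M$ for a large $M$. The feasible triples with $n\le n_0$ form a compact set. Let $(n,d,\ell)$ minimize $\Psi$ on it, and let $Z$ be a corresponding system. We show that $Z$ is stable.

By Lemma \ref{lem:initial}, $\Phi(s,r)\ge M-4$. Hence $\min\{s,r\}\to\infty$ as $M\to\infty$. Since $\Phi>0$, we have $s+r=O(\min\{s,r\})$, with a constant depending on $B$ and $\zeta$. Since $\Psi<0$, we have $\log n=O(s+r)$. Therefore
\begin{equation}\label{eq:room}
\log(k_*^4/\xi)=o(\min\{s,r\})\qquad\text{as }M\to\infty.
\end{equation}

Next, $N\le K_0n$. Otherwise Lemma \ref{lem:clean} makes $(n,K_0d/2,\ell/2)$ feasible. As $\Phi_r\ge-1/2$ and $\Phi_s\le8B$, this triple lowers $\Psi$ by at least $(8B+3)\log2-(8B+2)\log2>0$, contradicting minimality.

Let $m:=\max\{g_s(s,r),1/(4B)\}$, so that $g_s\le m$ and $g_r\le1/m$ at $(s,r)$. Suppose a subsystem has $n'$ nodes, lengths at least $\lambda\ell/k^4$ and degrees at least $\rho d/k^4$, with $\lambda,\rho,k$ as in the definition of stability. By \eqref{eq:room}, the triple $(n',\rho d/k^4,\lambda\ell/k^4)$ is feasible, and $\omega$ changes by $o(1)$ along the segment between the two values of $(s,r)$. So $\Phi_s\le m+6B\zeta$ and $\Phi_r\le1/m+6B\zeta$ on that segment. Minimality now gives
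\[ n'\ge n\left(\frac{\lambda}{k^4}\right)^{m+2+6B\zeta}\left(\frac{\rho}{k^4}\right)^{1+1/m+6B\zeta}\ge\frac n2\,k^{-48B}\,v(\lambda,\rho)\ge c_02^{-k}v(\lambda,\rho)N. \]
Together with \eqref{eq:room}, this makes $Z$ $(c_0,\xi)$-stable, which is impossible.
\end{proof}

\paragraph{Conventions.} It remains to prove Proposition \ref{prop:nostable}. From now on, $Z$ is $(c_0,\xi)$-stable with parameters $(d,\ell)$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $B$, on $c_0$, and on any constant such as $\eps\in(0,1)$ that a lemma fixes first. They \textbf{never} depend on $\xi$ or on the \emph{scales} $\lambda,\rho,\delta,\theta,T,w$, and neither do the thresholds implicit in ``sufficiently small''. Each lemma assumes that $\xi$ is small enough in terms of its constants and its scales. This is legitimate because the final argument uses finitely many scales, all chosen before $\xi$.

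For a uniformly random incidence $(y,\pi)$, let $\mu$ be the law of $y$ and $\nu$ the law of $\pi$. For a node set $A$ and a path set $\Gamma$ we have
\[ |A|\le\mu(A)N,\qquad |\Gamma|\ell\le\nu(\Gamma)\|Z\|. \]
We write $\E_b$ for expectation over a node $b\sim\mu$.

\subsection{Expansion and Random Walks}

\begin{lemma}[Shrinking]\label{lem:shrink}
Let $\lambda,\rho\le1$ and $1\le k\le k_*$. For $A\subseteq V$, let $A^*$ be the set of nodes lying on at least $\rho d/k^4$ paths that each contain at least $\lambda\ell/k^4$ nodes of $A$. If $|A|\le c2^{-k}v(\lambda,\rho)N$ for a sufficiently small constant $c$, then $|A^*|\le|A|/2$.
\end{lemma}
\begin{proof}
Otherwise $A\neq\emptyset$, and we can choose $A'\subseteq A^*$ of size $\lceil|A|/2\rceil$. Take the paths that contain at least $\lambda\ell/k^4$ nodes of $A$, and restrict them to $A\cup A'$. This subsystem has average length at least $\lambda\ell/k^4$ and average degree at least $\rho d/(3k^4)$. By Lemma \ref{lem:clean} and stability, $2|A|\ge c_02^{-k}v(\lambda/2,\rho/6)N$, a contradiction.
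\end{proof}

\begin{lemma}[Large Pasts]\label{lem:past}
Let $\lambda,\rho\le1$. Let $F$ be a nonempty set of incidences with nodes in $A$ and paths in $\Gamma$, such that $\Pr[F]\ge\lambda\nu(\Gamma)$ and $\Pr[F]\ge\rho\mu(A)$. Then some node $y$ of $F$ satisfies
\[ \mu\{a\in A:a\preceq y\}\ge c\,v(\lambda,\rho). \]
In particular, $\mu(A)\ge c\,v(\lambda,\rho)$.
\end{lemma}
\begin{proof}
We have $|F|\ge\lambda\ell|\Gamma|$ and $|F|\ge\rho d|A|$. Let $F_1=F$. For $1\le k\le k_*$, obtain $F_{k+1}$ from $F_k$ in two steps. First delete the first $\lceil\lambda\ell/(16k^2)\rceil$ incidences on each path. Then delete all incidences at nodes that have fewer than $\rho d/(8k^2)$ left. Round $k$ deletes at most $|F|/(4k^2)$ incidences, so $F_{k_*+1}$ has a node $y$.

Let $A_k$ be the set of nodes of $F_k$ that are $\preceq y$. Each $u\in A_{k+1}$ lies on at least $\rho d/(8k^2)$ paths that have at least $\lambda\ell/(16k^2)$ nodes of $F_k$ before $u$. Those nodes are in $A_k$. If $|A_1|\le c\,v(\lambda,\rho)N$ with $c$ small, then Lemma \ref{lem:shrink} gives $|A_{k+1}|\le|A_k|/2$ for every $k$, by induction. This makes $A_{k_*+1}$ empty, although it contains $y$.
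\end{proof}

\begin{lemma}\label{lem:fewpaths}
For every $\eps$ there is $C$ such that the following holds. Let $A(\Gamma)$ be the set of nodes for which at least an $\eps$ fraction of the paths through them lie in $\Gamma$. If $\nu(\Gamma)\le\delta^{m+1}$, then $\mu(A(\Gamma))\le C\delta^{m+2}$.
\end{lemma}
\begin{proof}
Let $A=A(\Gamma)$, and let $F$ be the set of incidences between $A$ and $\Gamma$. Then $\eps\mu(A)\le\Pr[F]\le\delta^{m+1}$. Put $\lambda:=\eps\mu(A)/\delta^{m+1}\le1$. It suffices to show $\lambda\le C\delta$. If $\lambda>\delta$, then Lemma \ref{lem:past} with $\rho=\eps$ gives $\lambda\delta^{m+1}/\eps=\mu(A)\ge c\lambda^{m+2}$, as needed.
\end{proof}

A \emph{step of width $h$} from a node $u$ chooses a uniformly random path through $u$ and a uniformly random $j\in\{1,\dots,h\}$, and moves $j$ places backwards on that path. The move is cyclic: if it passes the start of the path, it \emph{wraps} to the end. A step preserves $\mu$.

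For $\delta\le1/4$, the \emph{$\delta$-walk} $y=y_0,y_1,\dots,y_{k_*}$ takes steps of widths $h_k:=\lceil\delta\ell/k^2\rceil$ for $k=1,\dots,k_*$. We write $y^\delta:=y_{k_*}$. Given its starting node, each walk is independent of all other random choices. A walk that does not wrap is decreasing in $\preceq$.

We have $\sum_kh_k\le4\delta\ell$. Suppose that at most $j$ of the gaps between cyclically consecutive nodes are marked on each path. A step of width $h$ can cross a given gap from at most $h$ incidences, and $|\Pi|\le\|Z\|/\ell$. So for $y\sim\mu$,
\begin{equation}\label{eq:cross}
\Pr[\text{the $\delta$-walk crosses a marked gap}]\le4j\delta.
\end{equation}
In particular, the walk wraps with probability at most $4\delta$. Marking the gap before the first node of an up-set $U$ on each path gives
\begin{equation}\label{eq:exit}
\Pr[y\in U,\ y^\delta\notin U]\le4\delta.
\end{equation}

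\begin{lemma}[Spreading]\label{lem:spread}
For every $\eps$ there is $C$ such that the following holds. Let $(y,\pi)$ be a random incidence, and let $b=y^\delta$. For any node sets $A_b$ and path sets $\Gamma_b$ indexed by $b\in V$, and for $j\in\{0,1\}$,
\[ \Pr[y_j\in A_b]\le\eps+C\delta^{-m-2}\,\E_b\,\mu(A_b),\qquad \Pr[\pi\in\Gamma_b]\le\eps+C\delta^{-m-1}\,\E_b\,\nu(\Gamma_b). \]
\end{lemma}
\begin{proof}
Fix a set $A$ with $\mu(A)\le c\delta^{m+2}$, where $c$ is small. We show that $\Pr[y_j\in A\mid b]\le\eps$ for every $b$. For $k\ge j$ put
\[ f_k(u):=\Pr[y_j\in A\mid y_k=u],\qquad \tau_k:=\sum_{i=j+1}^k\frac{\eps}{2i^2},\qquad S_k:=\{u:f_k(u)>\tau_k\}. \]
Then $S_j=A$. Given $y_k=u$, step $k$ used a uniformly random path through $u$, and $y_{k-1}$ is uniform among the $h_k$ nodes that cyclically follow $u$ on it.

If $u\in S_k$ with $k>j$, the Markov property gives $\Pr[y_{k-1}\in S_{k-1}\mid y_k=u]>\eps/(2k^2)$. Hence at least an $\eps/(4k^2)$ fraction of the paths through $u$ each contain at least $\eps h_k/(4k^2)\ge\eps\delta\ell/(4k^4)$ nodes of $S_{k-1}$. Lemma \ref{lem:shrink} with $(\lambda,\rho)=(\eps\delta/4,\eps/4)$ now gives $|S_k|\le|S_{k-1}|/2$, by induction. So $S_{k_*}=\emptyset$ and $f_{k_*}\le\tau_{k_*}<\eps$.

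The first inequality follows by applying Markov's inequality to the event $\mu(A_b)>c\delta^{m+2}$. For the second, $\pi$ is independent of $b$ given $y$, so
\[ \Pr[\pi\in\Gamma\mid b]\le\eps+\Pr[y\in A(\Gamma)\mid b]. \]
By Lemma \ref{lem:fewpaths} and the first part, this is at most $2\eps$ when $\nu(\Gamma)\le c'\delta^{m+1}$ for a small $c'$. Apply Markov's inequality again and rescale $\eps$.
\end{proof}

\subsection{Bootstrapping on Boundaries}

Given $\eps$, define the \emph{boundary} of an up-set $U$ at scale $\delta$ by
\[ \partial_\delta U:=\{y\in U:\Pr[y^\delta\notin U]\ge\eps\}. \]
It has two basic properties, the first by \eqref{eq:exit} and the second by definition:
\begin{equation}\label{eq:bdry}
\mu(\partial_\delta U)\le4\delta/\eps,\qquad U'\cap\partial_\delta U\subseteq\partial_\delta U'\quad\text{for up-sets }U'\subseteq U.
\end{equation}
A path $\pi$ is \emph{$\lambda$-dense} in a set $X$ if $|\pi\cap X|\ge\lambda|\pi|$.

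\begin{lemma}[Boundaries Contain Few Paths]\label{lem:thin}
For every $\eps$ there is $C$ such that, for every $\delta\le1/4$, there is a path set $\cE$ with $\nu(\cE)\le\eps$ and the following property. For every up-set $U$ and every $X\subseteq\partial_\delta U$,
\[ \nu\{\pi\notin\cE:\pi\text{ is $\eps$-dense in }X\}\le C\delta^m\mu(X). \]
\end{lemma}
\begin{proof}
A \emph{$(\lambda,\rho)$-bundle} is a nonempty path set $\Gamma$ for which there are an up-set $U$ and a set $X\subseteq\partial_\delta U$ such that all paths of $\Gamma$ are $\lambda$-dense in $X$ and $\nu(\Gamma)\ge\rho\mu(X)$. Since $\lambda\nu(\Gamma)\le\mu(X)$, a bundle has $\lambda\rho\le1$. Let $\mathsf H(\lambda,\rho)$ be the statement that there are disjoint $(\lambda,\rho)$-bundles of total measure at least $\lambda$.

Let $\cE$ be the union of a maximal family of disjoint $(\eps,C\delta^m)$-bundles. The displayed inequality holds by maximality, so it suffices to refute $\mathsf H(\eps,C\delta^m)$. We first show that, with $q:=m+4+1/m$,
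\begin{equation}\label{eq:boot}
\mathsf H(\lambda,\rho)\ \Longrightarrow\ \mathsf H\left(\lambda/4,\ c\lambda^q\rho^{1+1/m}/\delta\right).
\end{equation}

Consider one bundle $\Gamma$, with its sets $X$ and $U$. For $\pi\in\Gamma$, let $y_\pi$ be a median node of $\pi\cap X$, so that at least half of $\pi\cap X$ is $\preceq y_\pi$ and at least half is $\succeq y_\pi$. Let $v_0:=c\,v(\lambda/2,\lambda\rho/4)$, with $c$ from Lemma \ref{lem:past}. Call $\pi$ \emph{good} if $\mu\{a\in X:a\preceq y_\pi\}\ge v_0$.

The good paths carry at least half the measure of $\Gamma$. If not, let $\Gamma'$ be the remaining paths, and let $F$ consist of the incidences $(u,\pi)$ with $\pi\in\Gamma'$, $u\in X$ and $u\preceq y_\pi$. Then $\Pr[F]\ge\lambda\nu(\Gamma')/2\ge\lambda\rho\mu(X)/4$. Lemma \ref{lem:past} shows that some path of $\Gamma'$ is good, a contradiction.

If $a\in X$ and $a\preceq y_\pi$, then $R(a)\subseteq U$, and $R(a)$ contains the second half of $\pi\cap X$. By \eqref{eq:bdry}, $\pi$ is $(\lambda/2)$-dense in $\partial_\delta R(a)$. So each good path has this property for a set of nodes $a$ of measure at least $v_0$.

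Over all bundles, the good paths have measure at least $\lambda/2$. We regroup them greedily. While the unused good paths have measure at least $\lambda/4$, averaging over $a\sim\mu$ gives a node $a$ such that unused good paths of measure at least $v_0\lambda/4$ are $(\lambda/2)$-dense in $\partial_\delta R(a)$. By \eqref{eq:bdry}, they form a $(\lambda/4,\,v_0\lambda\eps/(16\delta))$-bundle, and we mark them as used. At the end, the new bundles have total measure at least $\lambda/4$. This proves \eqref{eq:boot}.

Now put $\lambda_j:=\eps4^{-j}$ and $\rho_j:=C4^{qmj}\delta^m$. Then $c\lambda_j^q\rho_j^{1+1/m}/\delta=c\eps^qC^{1/m}\rho_j$, which is at least $\rho_{j+1}$ if $C$ is large. So $\mathsf H(\lambda_0,\rho_0)$ implies $\mathsf H(\lambda_j,\rho_j)$ for successive values of $j$. Since $qm>1$, we reach $\lambda_j\rho_j>1$ after $O(\log(1/\delta))$ rounds, which is impossible.
\end{proof}

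For the rest of the paper, $\pi\sim\nu$, and $x,y$ are independent uniformly random nodes of $\pi$. Both $(x,\pi)$ and $(y,\pi)$ are uniformly random incidences.

\begin{lemma}\label{lem:hit}
For every $\eps$ there is $C$ such that the following holds for $\delta,\delta'\le1/4$. For each $b\in V$, let $X_b$ be a subset of the boundary at scale $\delta'$ of some up-set. Then for $b=y^\delta$,
\[ \Pr[x\in X_b]\le3\eps+C(\delta')^m\delta^{-m-1}\,\E_b\,\mu(X_b). \]
\end{lemma}
\begin{proof}
Take $\cE$ from Lemma \ref{lem:thin} at scale $\delta'$. Let $\Gamma_b$ be the set of paths outside $\cE$ that are $\eps$-dense in $X_b$, so that $\nu(\Gamma_b)\le C(\delta')^m\mu(X_b)$. Given $\pi$, the node $x$ is independent of $b$. Hence
\begin{equation}\label{eq:dense}
\Pr[x\in X_b]\le2\eps+\Pr[\pi\in\Gamma_b].
\end{equation}
Now apply Lemma \ref{lem:spread}.
\end{proof}

The next lemma says that a long walk back from $x$ usually ends below a short walk back from any later node of $\pi$.

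\begin{lemma}[Comparison]\label{lem:compare}
For every $\eps$ there is $K\ge1$ such that, for all sufficiently small $\delta$,
\[ \Pr\left[x\preceq y\ \text{ and }\ x^{K\delta}\not\preceq y^\delta\right]\le\eps. \]
\end{lemma}
\begin{proof}
Define boundaries using $\eps':=\eps/6$, and let $a=x^{K\delta}$. This walk wraps with probability at most $4K\delta\le\eps'$. If it does not wrap and $x\preceq y$, then $y\in R(a)$. If in addition $y\notin\partial_\delta R(a)$, then $a\not\preceq y^\delta$ has conditional probability less than $\eps'$. Finally, Lemma \ref{lem:hit} with the roles of $x$ and $y$ exchanged gives
\[ \Pr[y\in\partial_\delta R(a)]\le3\eps'+C\delta^m(K\delta)^{-m-1}\cdot4\delta/\eps'\le4\eps' \]
for a large enough constant $K$.
\end{proof}

From now on, fix $\eps:=10^{-4}$ and the corresponding $K$. Define the \emph{shadow} of a node $x$ by
\[ Y_\delta(x):=\left\{b:\ x\not\preceq b\ \text{ and }\ \Pr[x^{K\delta}\preceq b]\ge1/2\right\}. \]
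If $b\in Y_\delta(x)$, then $x\in\partial_{K\delta}U_b$. So \eqref{eq:bdry} gives
\begin{equation}\label{eq:shadowsize}
\E\,\mu(Y_\delta(x))\le C\delta.
\end{equation}

Let $\cG$ be the event that all of the following hold:
\begin{itemize}
\item at least $|\pi|/10$ nodes of $\pi$ are before $x$;
\item $x\prec y$, and at least $|\pi|/10$ nodes of $\pi$ lie strictly between them;
\item at least a tenth of the paths through $y$ come before $\pi$.
\end{itemize}
The first two hold together with probability $0.32-O(1/\ell)$, and the third fails with probability at most $0.1+1/d$. Thus $\Pr[\cG]\ge1/5$. The next lemma is the only place where the proof of Proposition \ref{prop:nostable} uses (HB).

\begin{lemma}[Shadows]\label{lem:shadow}
For sufficiently small $\delta$ and every event $\cG'\subseteq\cG$ determined by $(\pi,x,y)$,
\[ \Pr\left[\cG'\text{ and }y^\delta\in Y_\delta(x)\right]\ge\Pr[\cG']/10-3\eps. \]
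\end{lemma}
\begin{proof}
Let $b=y^\delta$. Given any $(\pi,x,y)$ in $\cG$, the first step of the walk uses a path that comes before $\pi$ with probability at least $1/10$. If it does, and the walk does not wrap, then $x\not\preceq y_1$ by (HB), and so $x\not\preceq b$. Wrapping has probability at most $4\delta\le\eps$. By Lemma \ref{lem:compare} and Markov's inequality, the event that $x\preceq y$ and $\Pr[x^{K\delta}\preceq b\mid x,b]<1/2$ has probability at most $2\eps$.
\end{proof}

\subsection{Cells}

We now show that stability is tight, up to constant factors, at every small scale.

\begin{lemma}[Cell Decomposition]\label{lem:cells}
There are constants $c_1,c,C$ such that the following holds for all sufficiently small $\theta$. There is a subsystem $Z'$ with $\|Z'\|\ge c_1\|Z\|$, whose nodes are partitioned into \emph{cells} and whose paths are cut into consecutive \emph{blocks}, such that:
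\begin{enumerate}
\item Each block lies in one cell, has at least $c_1\theta\ell$ nodes, and is contained in a run of at most $2\theta\ell$ consecutive nodes of its path in $Z$.
\item Each cell $Q$ has $\mu(Q)\le C\theta^{m+2}$. The system $Z_Q$ whose paths are the blocks in $Q$ has $\|Z_Q\|\ge c\theta^{m+2}\|Z\|$.
\item $Z'$ and every $Z_Q$ are $(c,\xi/(c_1\theta))$-stable, with parameters $(c_1d,c_1\ell)$ and $(c_1d,c_1\theta\ell)$ respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Locating the start of a walk.} Let $y=y_0,y_1,\dots,b$ be the $\theta$-walk from $y$. By Lemma \ref{lem:shadow}, $\Pr[x\in\partial_{K\theta}U_b]\ge1/50-3\eps=197\eps$. Let $\Gamma_b$ be the set of paths that are $\eps$-dense in $\partial_{K\theta}U_b$ and lie outside the set $\cE$ of Lemma \ref{lem:thin} at scale $K\theta$. Then $\nu(\Gamma_b)\le C\theta^{m+1}$ for every $b$, and $\Pr[\pi\in\Gamma_b]\ge195\eps$ by \eqref{eq:dense}. Using Lemma \ref{lem:fewpaths}, the sets $A_b:=A(\Gamma_b)$ satisfy
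\[ \mu(A_b)\le C\theta^{m+2},\qquad\Pr[y_0\in A_b]\ge194\eps. \]

\emph{Choosing the cells.} Suppose that the cells chosen so far have union $W$, with $\mu(W)\le\eps$. For each fixed node $b$, let
\[ A'_b:=\{u\notin W:\Pr[y_0\in A_b\setminus W\mid y_1=u]\ge\eps\}. \]
Since steps preserve $\mu$, we have $\mu(A'_b)\le\mu(A_b)/\eps$. When $b$ is the endpoint of the walk, $y_0$ and $b$ are independent given $y_1$, so $\Pr[y_1\in A'_b]\ge194\eps-3\eps$. By Lemma \ref{lem:spread} with $j=1$, some $b$ has $\mu(A'_b)\ge c\theta^{m+2}$.

For this $b$, take $Q:=(A_b\setminus W)\cup A'_b$ as the next cell. It satisfies $\mu(Q)\le C\theta^{m+2}$ and $\Pr[y_0,y_1\in Q]\ge\eps\mu(A'_b)\ge c\mu(Q)$. Repeat until $\mu(W)>\eps$. Then $y_0$ and $y_1$ lie in a common cell with probability at least a constant. Since $\theta$ is small, this remains true if we also require that the first step does not wrap.

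\emph{Choosing the blocks.} Cut each path into blocks of $h_1=\lceil\theta\ell\rceil$ consecutive nodes, the last one possibly shorter. For a block $\beta$, let $a_\beta$ be the largest number of its nodes that lie in one cell. There are $h_1\|Z\|$ equally likely choices for the first step. A step that does not wrap ends in its own block or the preceding one, so at most $2h_1\sum_\beta a_\beta$ of these steps stay within a cell. Hence $\sum_\beta a_\beta\ge c\|Z\|$.

In each block, keep only $a_\beta$ incidences whose nodes lie in one cell. Then repeatedly delete nodes of degree below $c_1d$, paths of length below $c_1\ell$, and blocks with fewer than $c_1\theta\ell$ nodes. There are at most $2\|Z\|/(\theta\ell)$ blocks, so this deletes at most $4c_1\|Z\|$ incidences. For small $c_1$, at least $c_1\|Z\|$ remain, and they form $Z'$. Restrict the cells to the surviving nodes.

\emph{Stability.} Consider a subsystem of $Z_Q$ with lengths at least $\lambda c_1\theta\ell/k^4$ and degrees at least $\rho c_1d/k^4$. Merging the blocks that come from the same path turns it into a subsystem of $Z$. So its number of nodes is at least
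\[ c_02^{-k}v(c_1\theta\lambda,c_1\rho)N\ge c\,2^{-k}v(\lambda,\rho)\,\theta^{m+2}\|Z\|/d. \]
Since $\|Z_Q\|\le C\theta^{m+2}\|Z\|$, this is the stability claimed for $Z_Q$. Applying it to $Z_Q$ itself, with $\lambda=\rho=k=1$, gives $\|Z_Q\|\ge c_1d|Q|\ge c\theta^{m+2}\|Z\|$. The argument for $Z'$ is the same without the factors of $\theta$.
\end{proof}

\subsection{Completing the Proof}

The last lemma finds, near a typical $y$, many nodes that are reachable from the start of $\pi$ but not from the part of $\pi$ shortly before $y$.

\begin{lemma}\label{lem:gain}
For every $C_1\ge1$ there is $c>0$ such that the following holds for all sufficiently small $\theta$. Suppose that $V$ is partitioned into parts of measure at most $C_1\theta^{m+2}$, and that each path changes part at most $C_1/\theta$ times. Let $Q(y)$ be the part containing $y$. Then for at least a tenth of the incidences $(y,\pi)$, there is a subset of $Q(y)$ of measure at least $c\theta^{m+2}$ in which every node $b$ satisfies:
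\begin{itemize}
\item the first node of $\pi$ is $\preceq b$, and
\item at least $|\pi|/10$ nodes of $\pi$ before $y$ are not $\preceq b$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\delta_0:=\eps\theta/(8C_1)$. By \eqref{eq:cross}, a $\delta$-walk with $\delta\le\delta_0$ leaves its part with probability at most $\eps$. Lemma \ref{lem:shadow} therefore gives, for $\delta\le\delta_0$ and any $\cG'\subseteq\cG$ determined by $(\pi,x,y)$,
\begin{equation}\label{eq:local}
\Pr\left[\cG'\text{ and }y^\delta\in Y_\delta(x)\cap Q(y)\right]\ge\Pr[\cG']/10-4\eps.
\end{equation}
We will choose constants $c_2,c_3,C_3,\kappa$ in this order, and then set $\delta:=\kappa\theta\le\delta_0$.

\emph{Step 1: Each $x$ has few relevant parts.} Let $\cQ(x)$ be the set of parts $Q$ with $\mu(Y_{\delta_0}(x)\cap Q)\ge c_2\theta^{m+2}$. By \eqref{eq:shadowsize},
\[ \E|\cQ(x)|\le C\theta^{-m-1}/c_2. \]
Let $\cG_1$ be the event that $\cG$ holds and $Q(y)\notin\cQ(x)$. We can generate $(\pi,x)$ as a function of $y$ and an independent random seed. For a fixed seed, the pairs $(y,b)$ for which $\cG_1$ holds and $b\in Y_{\delta_0}(x)\cap Q(y)$ have $(\mu\times\mu)$-measure at most $c_2\theta^{m+2}$. By Lemma \ref{lem:spread}, the left side of \eqref{eq:local} for $\cG_1$ and $\delta_0$ is at most $\eps+Cc_2$. This is at most $2\eps$ for small $c_2$, so $\Pr[\cG_1]\le60\eps$.

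\emph{Step 2: The shadow of $x$ is large in $Q(y)$.} Call a part $Q\in\cQ(x)$ \emph{light} for $x$ if $\mu(Y_\delta(x)\cap Q)<c_3\delta\theta^{m+1}$. Let $S(x)$ be the union of the sets $Y_\delta(x)\cap Q$ over the light parts. By Step 1, $\E\mu(S(x))\le Cc_3\delta$.

The sets $X_b:=\{x:b\in S(x)\}$ lie in $\partial_{K\delta}U_b$, and $\E_b\mu(X_b)=\E\mu(S(x))$. So Lemma \ref{lem:hit} gives
\[ \Pr[y^\delta\in S(x)]\le3\eps+C(K\delta)^m\delta^{-m-1}c_3\delta\le4\eps \]
for a small constant $c_3$ that does not depend on $\kappa$. Let $\cG_2$ be the event that $\cG$ holds and $Q(y)$ is light for $x$. By \eqref{eq:local}, $\Pr[\cG_2]\le80\eps$. On $\cG\setminus(\cG_1\cup\cG_2)$ we have
\begin{equation}\label{eq:big}
\mu(Y_\delta(x)\cap Q(y))\ge c_3\delta\theta^{m+1}.
\end{equation}

\emph{Step 3: Few nodes of $Q(y)$ have $\pi$ on their boundary.} Let
\[ \cT(\pi):=\{b:\pi\text{ is $\eps$-dense in }\partial_{K^2\delta}U_b\}, \]
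and take $\cE$ from Lemma \ref{lem:thin} at scale $K^2\delta$. That lemma and \eqref{eq:bdry} give $\E[\mathbf 1_{\pi\notin\cE}\,\mu(\cT(\pi))]\le C\delta^{m+1}$.

For a large constant $C_3$, the event $|\pi\cap Q(y)|>C_3\theta|\pi|$ has probability at most $\eps$. Otherwise, for some part $Q$, the incidences in this event with $y\in Q$ have probability at least $\eps\mu(Q)$. Lemma \ref{lem:past} then gives $\mu(Q)\ge c\,v(C_3\theta,\eps)>C_1\theta^{m+2}$, a contradiction.

Let $\cG_3$ be the union of this event with $\{\pi\in\cE\}$, so that $\Pr[\cG_3]\le2\eps$. Summing over the parts,
\[ \E\left[\mathbf 1_{\overline{\cG_3}}\ \mu(\cT(\pi)\cap Q(y))\right]\le C_3\theta\cdot C\delta^{m+1}=CC_3\kappa^m\,\delta\theta^{m+1}. \]
Choose $\kappa$ small. By Markov's inequality, with probability at least $1-3\eps$,
\begin{equation}\label{eq:small}
\mu(\cT(\pi)\cap Q(y))\le c_3\delta\theta^{m+1}/2.
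\end{equation}

\emph{Step 4: The rest of the shadow is reachable from $\pi$.} Let $x'$ be another independent random node of $\pi$. By Lemma \ref{lem:compare} at scale $K\delta$ and Markov's inequality, with probability at least $1-40\eps$ over $(\pi,x)$,
\begin{equation}\label{eq:typical}
\Pr\left[x'\preceq x\text{ and }(x')^{K^2\delta}\not\preceq x^{K\delta}\ \middle|\ \pi,x\right]\le1/40.
\end{equation}
Altogether, $\cG$, \eqref{eq:big}, \eqref{eq:small} and \eqref{eq:typical} hold simultaneously with probability at least $1/5-183\eps>1/10$.

Fix such a triple $(\pi,x,y)$. The set $(Y_\delta(x)\cap Q(y))\setminus\cT(\pi)$ has measure at least $c_3\kappa\theta^{m+2}/2$. Let $b$ belong to it. Since $x\not\preceq b$, none of the nodes between $x$ and $y$ is $\preceq b$, and there are at least $|\pi|/10$ of them.

It remains to show that the first node of $\pi$ is $\preceq b$. If it is not, then $\pi\subseteq U_b$. We have $\Pr[x'\preceq x]\ge1/10$ and, independently, $\Pr[x^{K\delta}\preceq b]\ge1/2$. By \eqref{eq:typical},
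\[ \Pr\left[(x')^{K^2\delta}\preceq b\right]\ge\frac1{20}-\frac1{40}=\frac1{40}. \]
So from at least a $1/80$ fraction of the nodes of $\pi$, the $K^2\delta$-walk ends outside $U_b$ with probability at least $1/80$. This puts $b$ in $\cT(\pi)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nostable}]
Suppose that $Z$ is stable. Apply Lemma \ref{lem:cells} at a scale $w$ to be chosen. We obtain a stable system $Z'$, with parameters $(d',\ell')=(c_1d,c_1\ell)$ and node measure $\mu'$. Call its cells \emph{small}, and let $Q(y)$ be the small cell containing $y$. Each small cell has $\mu'(Q)\le Cw^{m+2}$. For an incidence $(y,\pi)$ of $Z'$ and a node $b$, define
\[ \operatorname{lag}(y,\pi,b):=|\{u\in\pi:u\preceq y\text{ and }u\not\preceq b\}|. \]

Let $T$ be a scale such that $T$ and $\theta:=w/T$ are both sufficiently small. Apply Lemma \ref{lem:cells} to $Z'$ at scale $T$. This gives stable systems $Z'_P$, one for each cell $P$. Their stability constant does not depend on $w$ or $T$, each has size at least $cT^{m+2}\|Z'\|$, and together they contain a constant fraction of the incidences of $Z'$.

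The small cells partition the nodes of $Z'_P$. In the node measure of $Z'_P$, each part has measure at most $Cw^{m+2}\|Z'\|/\|Z'_P\|\le C\theta^{m+2}$. A path of $Z'_P$ lies in a run of at most $2T\ell'$ consecutive nodes of a path of $Z'$. The blocks at scale $w$ have at least $w\ell'$ nodes each, so this path changes part at most $C/\theta$ times. Hence Lemma \ref{lem:gain} applies to every $Z'_P$.

Degrees in $Z'$ are at least those in $Z'_P$, so each set given by that lemma has $\mu'$-measure at least $c\theta^{m+2}\|Z'_P\|/\|Z'\|\ge cw^{m+2}$. For a node $b$ in such a set, the first conclusion of the lemma shows that the lag is at most $2T\ell'$. The second shows that it is at least $c_4T\ell'$, for a constant $c_4>0$. Averaging over a random incidence $(y,\pi)$ of $Z'$, we get
\begin{equation}\label{eq:lag}
\E\,\mu'\left\{b\in Q(y):\ c_4T\ell'\le\operatorname{lag}(y,\pi,b)\le2T\ell'\right\}\ge cw^{m+2}.
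\end{equation}
None of these constants depends on $T$ or $w$.

Fix a sufficiently small constant $\gamma<c_4/2$ and an integer $J$. Put $w:=\gamma^{J+1}$, and use the scales $T=\gamma,\gamma^2,\dots,\gamma^J$. The $J$ ranges for the lag in \eqref{eq:lag} are disjoint, so summing gives
\[ J\cdot cw^{m+2}\le\E\,\mu'(Q(y))\le Cw^{m+2}. \]
This is false for $J>C/c$. Such a $J$, and hence every scale that we used, depends only on $B$ and $c_0$. So a sufficiently small $\xi$ meets the requirements of all the lemmas, and no $(c_0,\xi)$-stable system exists.
\end{proof}

\end{document}
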